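\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\A}{\mathfrak{A}_\alpha}
\newcommand{\B}{\mathbf{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The gradient of the solution to a stochastic heat equation:
a short proof via scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=-(-\Delta)^{\alpha/2}u+\sigma(u)\xi$, where
$1<\alpha\le2$ and $\xi$ is space-time white noise. Foondun, Khoshnevisan and
Mahboubi proved that $u_t(x)-u_t(x-\varepsilon)$ is asymptotic, in probability
and uniformly in $x$, to an explicit multiple of $\sigma(u_t(x))$ times the
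increment of a fractional Brownian motion. We give a short proof of their theorem
that rests on the It\^o isometry and a change of variables. It needs no H\"older
estimates for $u$, no rate of localization for the heat kernel, and no moments
beyond the second.
\end{abstract}

\section{Introduction and main results}

This note concerns the stochastic partial differential equation
\begin{equation}\label{SHE}
 \frac{\partial}{\partial t}u_t(x)=-(-\Delta)^{\alpha/2}u_t(x)+\sigma(u_t(x))\,\xi,
 \tag{SHE}
\end{equation}
in which $1<\alpha\le 2$ and $\xi$ is a white noise on $\R_+\times\R$, with
$\R_+:=(0,\infty)$. The coefficient $\sigma$ is Lipschitz continuous, and $u_0$
is a non-random, bounded, measurable function. Under these hypotheses
\eqref{SHE} has a unique mild solution such that
\begin{equation}\label{moments}
 \sup_{t\in[0,T]}\sup_{x\in\R}\E\left(|u_t(x)|^2\right)<\infty
 \qquad\text{for every $T>0$};
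\end{equation}
see \cite{Dalang,DD,Walsh}. Set
\begin{equation}
 H:=\frac{\alpha-1}{2},\qquad
 \A:=\left\{2\Gamma(\alpha)\left|\cos(\alpha\pi/2)\right|\right\}^{-1/2}.
\end{equation}
Our purpose is to give a simple proof of the following result of Foondun,
Khoshnevisan and Mahboubi \cite[Theorem 1.1]{FKM}.

\begin{theorem}\label{th:main}
To every $t>0$ there corresponds a fractional Brownian motion
$\{F(x)\}_{x\in\R}$ of Hurst index $H$ such that, for all $\lambda>0$,
\begin{equation}\label{main}
 \lim_{\varepsilon\downarrow0}\sup_{x\in\R}\P\left\{\left|
 \frac{u_t(x)-u_t(x-\varepsilon)}{F(x)-F(x-\varepsilon)}-\A\sigma(u_t(x))
 \right|>\lambda\right\}=0.
\end{equation}
\end{theorem}

The proof in \cite{FKM} writes the solution of the linear equation as a
fractional Brownian motion plus a smooth process, and confines the noise to a
small box by means of Fourier bounds and the tails of stable laws. It then freezes
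$\sigma(u)$ on the box with the help of $L^k(\P)$ H\"older estimates in space and
in time, and finally optimizes over the size of the box. Freezing appears earlier
in the work of Posp\'\i\v{s}il and Tribe \cite[\S3.1]{PT} on quadratic variation
for $\alpha=2$. Wang \cite{Wang} has extended the argument of \cite{FKM} to
colored noise, and Hu and Lee \cite{HL} treat space-time increments on an interval.
Qian, Tong, Wang and Xiao \cite{QTWX} treat spatially rough noise. As in \cite{PT},
they cut in time only, and use weighted heat-kernel estimates in place of a
spatial cutoff. All of these proofs balance a H\"older estimate for $u$ against
decay estimates for the kernel.

Our observation is that Theorem \ref{th:main} requires neither kind of estimate.
Take a parabolic box of width $\delta$ just below $(t,x)$, and measure errors in
$L^1(\P)$, in units of $\varepsilon^H$. The error from inside the box is controlled
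by the mean-square oscillation of $\sigma(u)$ on the box, whatever $\varepsilon$ is.
By scaling, the error from outside is controlled by the tail, beyond
$\delta/\varepsilon$, of one fixed integral. That integral converges, because it is
the one that defines $\A^2$. Thus any $\delta$ with
$\varepsilon\ll\delta\ll1$ will do. The two errors are bounded by the same
inequality, \eqref{basic} below. We also compare $u$ with $F$ directly, so the
linear equation and its smooth remainder do not appear.

Several ingredients are borrowed. The freezing device is that of \cite{PT,FKM},
and has a one-parameter ancestor in Isaacson's differentiation of It\^o integrals
\cite{Isaacson}. The process $F$ is the one in \cite[\S3]{FKM}, normalized to vanish
at the origin; it is a form of the pinned string of Mueller and Tribe \cite{MT}.
The view of a squared kernel increment as an approximate identity is familiar from
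the study of power variations \cite{BG,Chong,Pakkanen}.

Sections \ref{sec:prelim}--\ref{sec:proof} contain the whole proof. The earlier
arguments also yield an error rate, which is not part of Theorem \ref{th:main}.
Section \ref{sec:rate}, which the proof does not use, shows how to add a rate to ours.

We write $(\nabla_\varepsilon f)(x):=f(x)-f(x-\varepsilon)$. The norm of
$L^k(\P)$ is $\|\cdot\|_k$, and that of $L^2(\R_+\times\R)$ is $\|\cdot\|$.

\section{Preliminaries}\label{sec:prelim}

Let $p_s$ be the probability density whose Fourier transform is
$\e^{-s|\chi|^\alpha}$. By Fourier inversion, $p_s(y)$ is jointly continuous on
$\R_+\times\R$, is smooth in $y$, and satisfies
\begin{equation}\label{scaling}
 p_{c^\alpha s}(cy)=c^{-1}p_s(y)\qquad(c>0).
\end{equation}
A mild solution of \eqref{SHE} is a predictable random field such that
\begin{equation}\label{mild}
 u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(x-y)\,\sigma(u_s(y))\,\xi(\d s\,\d y).
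\end{equation}
We use two basic properties of the Walsh integral \cite{Walsh}. The first is the
isometry $\|\int\Phi\,\d\xi\|_2^2=\iint\|\Phi(s,y)\|_2^2\,\d s\,\d y$ for
predictable $\Phi$. The second is that
\begin{equation}\label{pullout}
 \int gV\,\d\xi=V\int g\,\d\xi
\end{equation}
when $g\in L^2(\R_+\times\R)$ is non-random and vanishes up to time $a$, and
$V\in L^2(\P)$ is measurable with respect to the filtration at time $a$.

From now on $t>0$ is fixed. By \eqref{moments},
\[
 M:=\sup_{s\in[0,t]}\sup_{y\in\R}\|\sigma(u_s(y))\|_2<\infty.
\]
Our first lemma disposes of the initial function.

\begin{lemma}\label{lem:initial}
There is a finite $C$ such that $|\nabla_\varepsilon(p_t*u_0)(x)|\le C\varepsilon$
for all $x\in\R$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
The function $\chi\e^{-t|\chi|^\alpha}$ and its derivative are square integrable.
Hence $(1+|y|)p_t'(y)$ is square integrable by Plancherel's theorem, and
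$p_t'\in L^1(\R)$ by the Cauchy--Schwarz inequality. Take
$C:=\sup|u_0|\cdot\|p_t'\|_{L^1(\R)}$.
\end{proof}

The second lemma is all the regularity that we need of $u$. For
$0<\delta<t^{1/\alpha}$ let
\[
 \omega(\delta):=\sup\left\{\|\sigma(u_{t-r}(x-z))-\sigma(u_t(x))\|_2:\
 x\in\R,\ 0\le r\le\delta^\alpha,\ |z|\le\delta\right\}.
\]

\begin{lemma}\label{lem:cont}
$\omega(\delta)\to0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Let $K(s,y):=p_s(y)$ if $0<s<t$, and $K(s,y):=0$ otherwise. Then $K\in L^2(\R^2)$,
because $\int p_s^2=\text{const}\cdot s^{-1/\alpha}$ and $\alpha>1$. For $0\le r<t$,
the stochastic integral in the formula \eqref{mild} for $u_{t-r}(x-z)$ is
\[
 \int_{(0,t)\times\R}K(t-s-r,\,x-y-z)\,\sigma(u_s(y))\,\xi(\d s\,\d y).
\]
By the isometry, $\|u_{t-r}(x-z)-u_t(x)\|_2$ is therefore at most
\begin{equation}\label{cont}
 \sup|u_0|\cdot\|p_{t-r}(\cdot-z)-p_t\|_{L^1(\R)}
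 +M\,\|K(\cdot-r,\cdot-z)-K\|_{L^2(\R^2)}.
\end{equation}
This does not depend on $x$. As $(r,z)\to(0,0)$, the first term tends to zero by
Scheff\'e's lemma, and the second by the continuity of translation in $L^2(\R^2)$.
The lemma follows since $\sigma$ is Lipschitz.
\end{proof}

\section{Fractional Brownian motion}

A fractional Brownian motion of index $H$ is a centered Gaussian process $F$ on
$\R$ with $F(0)=0$ and $\|F(x)-F(x')\|_2=|x-x'|^H$. To build one, we use
Plancherel's theorem and then integrate in $s$:
\begin{equation}\label{variance}
 \int_0^\infty\!\d s\int_\R\d y\,|(\nabla_\varepsilon p_s)(y)|^2
 =\frac1\pi\int_0^\infty\frac{1-\cos(\varepsilon\chi)}{\chi^\alpha}\,\d\chi
 =\A^2\,\varepsilon^{2H}\qquad(\varepsilon>0).
\end{equation}
The last step is the classical formula
$\int_0^\infty(1-\cos z)z^{-\alpha}\,\d z=\pi/\{2\Gamma(\alpha)|\cos(\alpha\pi/2)|\}$.

Put $\tau(s):=t-s$ for $0<s<t$, and $\tau(s):=s$ for $s\ge t$. This is a bijection
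of $\R_+$ that preserves Lebesgue measure. So, by \eqref{variance}, we may define
the Wiener integrals
\begin{equation}\label{F}
 F(x):=\frac1{\A}\int_{\R_+\times\R}
 \left[p_{\tau(s)}(x-y)-p_{\tau(s)}(-y)\right]\xi(\d s\,\d y)\qquad(x\in\R).
\end{equation}
With $g_{x,\varepsilon}(s,y):=(\nabla_\varepsilon p_{\tau(s)})(x-y)$ we have
\begin{equation}\label{g}
 \A(\nabla_\varepsilon F)(x)=\int g_{x,\varepsilon}\,\d\xi
 \qquad\text{and}\qquad\|g_{x,\varepsilon}\|=\A\,\varepsilon^H.
\end{equation}
Hence $F$ is a fractional Brownian motion of index $H$.

\section{Localization}

For $x\in\R$ and $0<\delta<t^{1/\alpha}$ consider the box
\[
 \B:=(t-\delta^\alpha,t)\times(x-\delta,x+\delta).
\]
Complements are taken in $\R_+\times\R$. Let
$\mathbf{Q}_L:=(0,L^\alpha)\times(-L,L)$ and
\[
 \theta(L):=\bigg(\int_{\mathbf{Q}_L^c}|p_r(z)-p_r(z-1)|^2\,\d r\,\d z\bigg)^{1/2}.
\]

\begin{lemma}\label{lem:tail}
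We have $\|g_{x,\varepsilon}\mathbf{1}_{\B^c}\|=\varepsilon^H\theta(\delta/\varepsilon)$,
and $\theta(L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Substitute $\tau(s)=\varepsilon^\alpha r$ and $x-y=\varepsilon z$. This maps $\B$
onto $\mathbf{Q}_{\delta/\varepsilon}$, and by \eqref{scaling} it turns
$g_{x,\varepsilon}^2\,\d s\,\d y$ into
$\varepsilon^{\alpha-1}|p_r(z)-p_r(z-1)|^2\,\d r\,\d z$. This proves the identity.
Finally, $\theta(L)^2$ is a tail of the convergent integral \eqref{variance} with
$\varepsilon=1$.
\end{proof}

Next we bound the cost of taking $\sigma(u)$ out of a stochastic integral.

\begin{proposition}\label{pr:freeze}
For every non-random $g\in L^2(\R_+\times\R)$,
\[
 \E\left|\int_{(0,t)\times\R}g\,\sigma(u)\,\d\xi
 -\sigma(u_t(x))\int_{\R_+\times\R}g\,\d\xi\right|
 \le3\omega(\delta)\|g\|+2M\|g\mathbf{1}_{\B^c}\|.
\]
\end{proposition}

\begin{proof}
Let $S\subset\R_+\times\R$ be a Borel set, $\Phi$ a predictable field, and $X$ any
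random variable in $L^2(\P)$. The isometry and the Cauchy--Schwarz inequality,
applied to each term separately, give
\begin{equation}\label{basic}
 \E\left|\int_Sg\Phi\,\d\xi-X\int_Sg\,\d\xi\right|
 \le\Big(\sup_{(s,y)\in S}\|\Phi(s,y)\|_2+\|X\|_2\Big)\|g\mathbf{1}_S\|.
\end{equation}
Take $\Phi(s,y):=\sigma(u_s(y))\mathbf{1}_{(0,t)}(s)$ and $X:=\sigma(u_t(x))$.
For $S=\B^c$, the right side is at most $2M\|g\mathbf{1}_{\B^c}\|$.

For $S=\B$, \eqref{pullout} shows that the left side does not change if we subtract
$V:=\sigma(u_{t-\delta^\alpha}(x))$ from $X$ and $V\mathbf{1}_\B$ from $\Phi$. Now
$\|X-V\|_2\le\omega(\delta)$, and $\|\Phi(s,y)-V\|_2\le2\omega(\delta)$ on $\B$.
So \eqref{basic} bounds the left side by $3\omega(\delta)\|g\|$. Add the two bounds.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $F$ be given by \eqref{F}, and set
\[
 R_\varepsilon(x):=(\nabla_\varepsilon u_t)(x)-\A\sigma(u_t(x))(\nabla_\varepsilon F)(x).
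\]
By \eqref{mild} and \eqref{g},
\[
 R_\varepsilon(x)=\nabla_\varepsilon(p_t*u_0)(x)
 +\int_{(0,t)\times\R}g_{x,\varepsilon}\,\sigma(u)\,\d\xi
 -\sigma(u_t(x))\int_{\R_+\times\R}g_{x,\varepsilon}\,\d\xi.
\]
Hence Lemma \ref{lem:initial}, Proposition \ref{pr:freeze} and Lemma \ref{lem:tail}
give, for $0<\delta<t^{1/\alpha}$,
\begin{equation}\label{key}
 \rho(\varepsilon):=\varepsilon^{-H}\sup_{x\in\R}\E|R_\varepsilon(x)|
 \le C\varepsilon^{1-H}+3\A\,\omega(\delta)+2M\theta(\delta/\varepsilon).
\end{equation}
Take $\delta=\sqrt\varepsilon$. Lemmas \ref{lem:cont} and \ref{lem:tail} then show
that $\rho(\varepsilon)\to0$ as $\varepsilon\downarrow0$.

The random variable $\varepsilon^{-H}(\nabla_\varepsilon F)(x)$ is standard normal.
So for every $x\in\R$ and $\eta>0$, the probability in \eqref{main} is at most
\[
 \P\left\{|(\nabla_\varepsilon F)(x)|\le\eta\varepsilon^H\right\}
 +\P\left\{|R_\varepsilon(x)|>\lambda\eta\varepsilon^H\right\}
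 \le\eta+\frac{\rho(\varepsilon)}{\lambda\eta}.
\]
Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$.\qed

\section{Comments on the hypotheses and the rate}\label{sec:rate}

Apart from the existence of $u$, the Lipschitz condition served only to give
$M<\infty$ and the last step of Lemma \ref{lem:cont}. For both it suffices that
$\sigma$ be uniformly continuous, since then for every $\eta>0$ there is a $C_\eta$
with $|\sigma(a)-\sigma(b)|\le\eta+C_\eta|a-b|$. Thus Theorem \ref{th:main} holds
for such $\sigma$ and any mild solution that satisfies \eqref{moments}.

If a rate is wanted, it is enough to estimate the functions $\omega$ and $\theta$.

\begin{proposition}
For Lipschitz $\sigma$ and fixed $t>0$ and $k\ge2$,
\[
 \sup_{x\in\R}\|R_\varepsilon(x)\|_k=O\big(\varepsilon^{H+H(1-H)}\big)
 \qquad(\varepsilon\downarrow0).
\]
\end{proposition}

The exponent in \cite[\S5]{FKM} is $H+H/(1+6H)$, which is smaller. The gain
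$H(1-H)$ also occurs, for a different noise, in \cite[Theorem 1.2]{QTWX}.

\begin{proof}
The bound \eqref{moments} holds for moments of every order \cite{Dalang,DD}. Replace
the isometry by the Burkholder--Davis--Gundy inequality, in the form
$\|\int\Phi\,\d\xi\|_k^2\le c_k\iint\|\Phi(s,y)\|_k^2\,\d s\,\d y$, and use
$\|XY\|_k\le\|X\|_{2k}\|Y\|_{2k}$ in \eqref{basic}. Let $M$ and $\omega$ now be
computed in $L^{2k}(\P)$. Up to constant factors, the right side of \eqref{key}
then bounds $\varepsilon^{-H}\|R_\varepsilon(x)\|_k$, and \eqref{cont} bounds
$\|u_{t-r}(x-z)-u_t(x)\|_{2k}$. We show that $\omega(\delta)=O(\delta^H)$ and
$\theta(L)=O(L^{H-1})$. The choice $\delta=\varepsilon^{1-H}$ then finishes the proof.

Let $0<r\le\delta^\alpha\le t/2$ and $|z|\le\delta$; the case $r=0$ follows by
continuity. Since $p_t=p_r*p_{t-r}$ and $p_1$ has a finite first moment, the first
norm in \eqref{cont} is at most
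$\|p_{t-r}'\|_{L^1(\R)}\int|w-z|\,p_r(w)\,\d w=O(\delta)$. By Plancherel's theorem,
the square of the second is at most
\[
 \frac1\pi\int_0^\infty\frac{1-\e^{-r\chi^\alpha}\cos(z\chi)}{\chi^\alpha}\,\d\chi
 +\int_{t-r}^t\|p_s\|_{L^2(\R)}^2\,\d s=O(\delta^{2H}),
\]
because the numerator is at most $2\min\{1,(\delta\chi)^\alpha\}$. So
$\omega(\delta)=O(\delta^H)$.

By \eqref{scaling}, $L^{-H}\theta(L)$ is the norm in $L^2(\mathbf{Q}_1^c)$ of
$(\nabla_{1/L}p_s)(y)=\int_0^{1/L}p_s'(y-a)\,\d a$. For $L\ge2$, Minkowski's
inequality bounds this norm by $L^{-1}J^{1/2}$, where
\[
 J:=\int_1^\infty\!\d s\int_\R p_s'(y)^2\,\d y
 +\int_0^1\!\d s\int_\R4y^2p_s'(y)^2\,\d y.
\]
The inner integrals are finite by the proof of Lemma \ref{lem:initial}, and by
\eqref{scaling} they are constant multiples of $s^{-3/\alpha}$ and $s^{-1/\alpha}$.
So $J<\infty$ and $\theta(L)=O(L^{H-1})$.
\end{proof}

\end{document}
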